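\documentclass[a4paper, 12pt, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx}
\usepackage{amssymb, amsmath}
\usepackage[DIV=11]{typearea}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A converse to Higman's theorem on units]{A converse to Higman's theorem on units, and normalisers in Steinberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

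\begin{document}

\begin{abstract}
We decide the unit conjecture for every torsion-free group that has an abelian normal subgroup of $2$-power index. Over any commutative integral domain, including $\Z$, the group-ring of such a group has only trivial units if and only if the group is locally indicable. As a consequence, for each $r$ there is a counterexample to the integral unit conjecture all of whose $r$-generator subgroups satisfy the conjecture. For ample Hausdorff groupoids with isotropy of this kind, we determine exactly when the normalisers of the diagonal of the Steinberg algebra are supported on bisections.
\end{abstract}

\maketitle

\section{Introduction}

Carlsen and Rout proved in \cite{CR} that an ample Hausdorff groupoid is determined by its Steinberg algebra and diagonal, provided that the group-rings of sufficiently many isotropy groups have no zero-divisors and only trivial units. To verify this hypothesis they use a theorem of Higman \cite{Higman}, by which it holds for locally indicable groups. The unit conjecture of Higman and Kaplansky predicted that it holds for all torsion-free groups. The conjecture is now known to be false, and the problem has become to find out which groups satisfy it.

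We solve this problem for torsion-free groups with an abelian normal subgroup of $2$-power index. The finitely generated ones are the fundamental groups of closed flat manifolds whose holonomy is a $2$-group. For all these groups, and for every commutative integral domain $R$, we show that Higman's sufficient condition is also necessary: if $G$ is not locally indicable, then $RG$ has non-trivial units, and its unit group even contains a free group of rank two. In particular the answer does not depend on $R$.

The proof is uniform in the group and in the ring, and it uses no computation by machine. It cannot be replaced by a reduction to finitely many examples, because the class contains counterexamples in which all subgroups with up to any prescribed number of generators are locally indicable.

\subsection{Motivation and historical background}

The reconstruction theorem of \cite{CR} extends work of Ara, Bosa, Hazrat and Sims \cite{ABHS}. Its central step is to show that normalisers of the diagonal are supported on bisections. Steinberg \cite{St} isolated this property as the \emph{local bisection hypothesis}, and showed that it is enough to have only trivial units for the groups in the interior of the isotropy.

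Gardam \cite{G1} found the first non-trivial unit for a torsion-free group. It lies in $\F_2P$, where
\[
P=\langle a,b\mid b^{-1}a^2b=a^{-2},\ a^{-1}b^2a=b^{-2}\rangle
\]
is the extension of $\Z^3$ by $(\Z/2)^2$ that Promislow \cite{Pr} had shown to lack unique products. The same group was then treated over $\F_p$ by Murray \cite{Mu}, over $\mathbb{C}$ by Gardam \cite{G2}, and very recently over $\Z$ by O'Neill and Astra \cite{OA}; see also Bartholdi and Mikhailov \cite{BM}. These are the results closest to ours, and they give the existence of non-trivial units in the case $G=P$. We do not use them, and we have not compared our construction with those of \cite{OA} and \cite{BM}. In positive characteristic other counterexamples are known, among them a virtually nilpotent group \cite{G2} and torsion-free groups whose group-rings have zero-divisors \cite{OAI,Iv}.

A locally indicable group is left-orderable \cite{BH}, a left-orderable group is diffuse, a diffuse group has unique products \cite{Bo}, and a group with unique products satisfies the unit conjecture \cite{Str}. Kionke and Raimbault \cite[Question~1]{KR} and Gardam \cite[Question~2]{G1} asked whether the last two implications can be reversed. Flat manifold groups are a natural test case, and there are non-diffuse ones that do not contain $P$ \cite{KR,GLS}.

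\subsection{Presentation of the results}

The main result is Theorem~\ref{thm:main}, the converse of Higman's theorem described above. It implies that all the properties in the previous paragraph coincide for our groups (Corollary~\ref{cor:up}). It also gives the counterexamples with no small counterexample subgroups (Corollary~\ref{cor:rank}). We do not settle the case of flat manifold groups with arbitrary holonomy; Remark~\ref{rmk:odd} indicates what is missing.

In Section~\ref{sec:groupoids} we return to groupoids whose isotropy groups are of the above kind. We prove that the local bisection hypothesis is equivalent to local indicability of the groups in the interior of the isotropy. When it fails, there is a diagonal-preserving graded automorphism of the Steinberg algebra that does not come from the groupoid (Theorem~\ref{thm:groupoid}).

\section{Group-rings and Steinberg algebras}

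This section fixes terminology and lists the results that we quote.

\subsection{Group-rings}

Let $R$ be a commutative integral domain with identity and $G$ a group. A unit of $RG$ is \emph{trivial} if it lies in $R^\times G$. The group $G$ is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$. We write $[v,w]=vwv^{-1}w^{-1}$, and we use superscripts for fixed points, as in $\Lambda^H$. We need three known theorems.

\begin{itemize}
\item If $G$ is locally indicable, then $RG$ has no zero-divisors and only trivial units (\cite{Higman}; see also \cite{BH}).
\item If $G$ is torsion-free and virtually abelian, then $RG$ has no zero-divisors \cite[Theorem~1.4]{KLM}.
\item A finitely generated linear group over a field is virtually solvable or contains a free group of rank two \cite{Ti}. In the first case it has a finite-index subgroup that is triangularisable over the algebraic closure, by the Lie--Kolchin theorem.
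\end{itemize}

We denote by $\V$ the class of torsion-free groups that have an abelian normal subgroup whose quotient is a locally finite $2$-group. This class is closed under taking subgroups.

\subsection{Steinberg algebras}

Let $\G$ be an ample Hausdorff groupoid with unit space $\G^0$ and range and source maps $r$ and $s$. A \emph{bisection} is an open set on which $r$ and $s$ are injective. The \emph{Steinberg algebra} $A_R(\G)$ consists of the locally constant compactly supported functions $\G\to R$, multiplied by convolution. Those supported in $\G^0$ form the \emph{diagonal} $D_R(\G)$. A continuous cocycle $c$ from $\G$ to a discrete group $\Gamma$ grades $A_R(\G)$, the functions of degree $g$ being those supported in $c^{-1}(g)$.

Following \cite{CR}, a \emph{normaliser} is a pair $(m,n)$ in $A_R(\G)$ such that $mnm=m$, $nmn=n$, and both $mD_R(\G)n$ and $nD_R(\G)m$ lie in $D_R(\G)$. It is \emph{homogeneous} if $m$ and $n$ have degrees $g$ and $g^{-1}$ for some $g\in\Gamma$.

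\section{Constructing non-trivial units}

Our aim in this section is the following theorem.

\begin{theorem}\label{thm:main}
Let $R$ be a commutative integral domain with identity and let $G\in\V$. The following are equivalent.
\begin{enumerate}
\item $G$ is locally indicable.
\item $RG$ has only trivial units.
\item The unit group of $RG$ contains no free group of rank two.
\end{enumerate}
\end{theorem}

Together with the implications recalled in the introduction, this gives a purely group-theoretic statement.

\begin{corollary}\label{cor:up}
A group in $\V$ has unique products if and only if it is diffuse, if and only if it is left-orderable, if and only if it is locally indicable.
\end{corollary}

The work lies in producing one non-trivial unit when (1) fails. We work in a division ring of fractions, where every non-zero element is invertible but may have poles. A pole of $w$ disappears in the commutator $[v,w]$ if $v$ is congruent to $1$ there to high enough order. We therefore look for two non-commuting elements, each highly congruent to $1$ at the poles of the other.

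The first element comes from Proposition~\ref{pro:first}. It is congruent to $1$ along $x^N=1$ for prescribed lattice elements $x$, and its poles lie in a finite set that depends on neither $x$ nor $N$. The second comes from Proposition~\ref{pro:second}. It is congruent to $1$ on that finite set to any order we like, and its poles lie along $x^N=1$ and have bounded order.

\subsection{Poles and congruence subgroups}\label{ss:setup}

Until the end of Section~\ref{ss:unit}, $k$ is $\Z$ or $\F_p$, with field of fractions $K$, and $G\in\V$ is a non-trivial finitely generated group with finite abelianisation.

Choose an abelian normal subgroup of $2$-power index in $G$, and let $\Lambda$ be its centraliser. Then $\Lambda$ is torsion-free and its centre has finite index, so it is abelian by Schur's theorem. Thus $\Lambda$ is free abelian of finite rank, and $H:=G/\Lambda$ is a non-trivial finite $2$-group acting faithfully on it. Put $n:=|H|$. The transfer $G\to\Lambda$ is trivial because $G$ has finite abelianisation, and on $\Lambda^H$ it is the map $x\mapsto x^n$. Hence
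\begin{equation}\label{eq:fixed}
\Lambda^H=\{1\}.
\end{equation}
The rank of $\Lambda$ is at least two, since otherwise an element $g\notin\Lambda$ would invert $g^2$. Fix normal subgroups $\{1\}=H_0<H_1<\dots<H_\ell=H$ of $H$, each of index two in the next.

We keep track of large powers of lattice elements with a second copy of the lattice. Let $\Xi=\{\hat x:x\in\Lambda\}$ be a copy of the $G$-module $\Lambda$, and put
\[
\tG:=\Xi\rtimes G,\qquad \tL:=\Xi\times\Lambda .
\]
Then $\tG$ is torsion-free and $\tG/\tL=H$. For $Q\le H$, let $G_Q$ and $\tG_Q$ be the preimages of $Q$ in $G$ and $\tG$.

The Laurent polynomial ring $B:=k\tL$ is a unique factorisation domain. Let $E$ be its field of fractions. Inverting the non-zero elements of the central subring $B^H$ of $k\tG$ gives
\[
D=\bigoplus_{h\in H}E\,t_h ,
\]
where $(t_h)$ is a transversal of $\Lambda$ in $G$ with $t_1=1$. This is a domain of finite dimension over the field $E^H$, so it is a division ring. So is $D_Q:=\bigoplus_{h\in Q}E\,t_h$. Because $H$ acts faithfully, the centraliser in $D$ of any finite-index subgroup of $\Lambda$ is $E$. It follows that the centraliser of $D_Q$ in $D$ is $E^Q$. By Galois theory, $\Lambda$ generates $E$ as an $E^H$-algebra, so $G_Q$ generates $D_Q$ as an $E^H$-algebra. We write $D^\circ\subseteq D$ for the division ring obtained from $kG$ by inverting the non-zero elements of $(k\Lambda)^H$.

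By a \emph{prime} we mean a prime element of $B$ up to associates. A prime is \emph{cyclotomic} if it divides $d-1$ for some $d\in\tL\setminus\{1\}$. Writing $d$ as a power of a basis element $d_0$ of $\tL$, we see that such a prime is a non-constant polynomial in $d_0$. So it divides no non-zero constant, and it determines the maximal cyclic subgroup of $\tL$ containing $d$.

Let $\nu_\pi$ be the valuation of $E$ at the prime $\pi$. Extend it to $D$ by $\nu_\pi(\sum a_ht_h):=\min_h\nu_\pi(a_h)$. We call $\pi$ a \emph{pole} of $v\in D^\times$ if $\nu_\pi(v)<0$ or $\nu_\pi(v^{-1})<0$. Each $v$ has finitely many poles, and a non-zero element of $D^\circ$ without poles is a unit of $kG$. For a finite non-empty set $T$ of primes put
\[
\nu_T:=\min_{\pi\in T}\nu_\pi,\qquad \|v\|_T:=\max\{0,-\nu_T(v),-\nu_T(v^{-1})\}.
\]
If $T$ is $Q$-invariant, then $\nu_T(aa')\ge\nu_T(a)+\nu_T(a')$ for $a,a'\in D_Q$. Hence $\|vw\|_T\le\|v\|_T+\|w\|_T$ for $v,w\in D_Q^\times$.

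\begin{lemma}\label{lem:comm}
Let $Q\le H$, let $T$ be a finite non-empty $Q$-invariant set of primes, and let $v,w\in D_Q^\times$.
\begin{enumerate}
\item If $\nu_T(v-1)\ge m\ge1$, then $\|v\|_T=0$ and $\nu_T([v,w]^{\pm1}-1)\ge m-2\|w\|_T$.
\item If $[v,w]\ne1$ and $\nu_\pi([v,w]-1)>0$ for some cyclotomic prime $\pi$, then $[v,w]\notin E^Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): From $v^{-1}=1-(v-1)v^{-1}$ we get $\nu_T(v^{-1})\ge\min\{0,m+\nu_T(v^{-1})\}$, so $\nu_T(v^{-1})\ge0$. Now use $[v,w]-1=\big((v-1)w-w(v-1)\big)v^{-1}w^{-1}$ and the similar formula for $[w,v]-1$.

(2): Suppose that $[v,w]\in E^Q$. Taking determinants of left multiplications on the $E^Q$-space $D_Q$ shows that $[v,w]$ is a root of unity. It therefore lies in $K$, and $\nu_\pi$ vanishes on $K^\times$.
\end{proof}

For a $Q$-invariant set $\PP$ of primes, let $U_Q(\PP)$ be the group of those $v\in D_Q^\times$ whose poles all lie in $\PP$. If $T$ is a finite non-empty $Q$-invariant set of primes disjoint from $\PP$, and $m\ge1$, then
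\[
U_Q(\PP;T,m):=\{v\in U_Q(\PP):\nu_T(v-1)\ge m\}
\]
is a normal subgroup of $U_Q(\PP)$. Since $vw-wv=(v-1)(w-1)-(w-1)(v-1)$, we have
\begin{equation}\label{eq:levels}
[U_Q(\PP;T,m),U_Q(\PP;T,m')]\subseteq U_Q(\PP;T,m+m').
\end{equation}

\subsection{Removable primes}

The next lemma keeps our commutators from being trivial. Its proof adapts Brauer's proof of the Cartan--Brauer--Hua theorem \cite{Br}. Let $\Sigma_Q$ be the subgroup of $D_Q^\times\cap D^\circ$ generated by $G_Q$ and the elements $1-g$ with $g\in G_Q\setminus\Lambda$.

\begin{lemma}\label{lem:generic}
For each $Q\le H$ there is a finite set $F_Q\subseteq\Sigma_Q$ containing $1$ with the following property. If $v\in D\setminus E^Q$ and $w\in D_Q\setminus E^Q$, then $[v,\gamma w\gamma^{-1}]\ne1$ for some $\gamma\in F_Q$.
\end{lemma}

\begin{proof}
The conjugations by elements of $\Sigma_Q$ span a finite-dimensional space of $E^H$-linear maps of $D$. Choose $F_Q$ so that the conjugations by its elements span this space. Let $\Delta$ be the $E^H$-algebra generated by the $\Sigma_Q$-conjugates of $w$. If $v$ commutes with $\gamma w\gamma^{-1}$ for all $\gamma\in F_Q$, then it centralises $\Delta$. So it suffices to show that $\Delta=D_Q$.

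The algebra $\Delta$ is a division ring normalised by $\Sigma_Q$. Let $g\in G_Q\setminus\Lambda$ and $a\in\Delta$. Write $ga=a_1g$ and $(1-g)a=a_2(1-g)$ with $a_1,a_2\in\Delta$. Adding these gives $a-a_2=(a_1-a_2)g$. If $g\notin\Delta$, this forces $a=a_1=a_2$. Thus each element of $G_Q\setminus\Lambda$ belongs to $\Delta$ or centralises $\Delta$.

Suppose that $g,g'\in G_Q\setminus\Lambda$, that $g\in\Delta$, and that $g'$ centralises $\Delta$. Let $x\in\Lambda$. If $gx\in\Delta$, then $x$ commutes with $g'$. Otherwise $gx$ centralises $\Delta$, and $x$ commutes with $g$. So $\Lambda$ is the union of two proper subgroups, which is impossible. Hence $G_Q\setminus\Lambda$ is either contained in $\Delta$ or centralises $\Delta$. The existence of $w$ shows that $Q\ne\{1\}$, so $G_Q\setminus\Lambda$ generates $G_Q$, and hence generates $D_Q$ over $E^H$. As $w\notin E^Q$, the second alternative is excluded, and $\Delta=D_Q$.
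\end{proof}

We fix the sets $F_Q$ from now on.

\begin{definition}
Let $\PP$ be a $Q$-invariant set of primes. A cyclotomic prime $\pi\notin\PP$ is \emph{$(Q,\PP)$-removable} if $U_Q(\PP;Q\pi,1)\not\subseteq E^Q$.
\end{definition}

A removable prime stays removable if $\PP$ is enlarged to a $Q$-invariant set that does not contain it.

\begin{lemma}\label{lem:rules}
Let $Q\le H$, and let $\PP$ be a $Q$-invariant set of primes with $F_Q\subseteq U_Q(\PP)$.
\begin{enumerate}
\item If $T$ is a finite non-empty $Q$-invariant set of $(Q,\PP)$-removable primes, then $U_Q(\PP;T,m)\not\subseteq E^Q$ for every $m\ge1$.
\item Let $Q\le Q'\le H$ and suppose that $\PP$ is $Q'$-invariant. If every prime in $Q'\pi$ is $(Q,\PP)$-removable, then $\pi$ is $(Q',\PP)$-removable.
\item Let $\PP'\supseteq\PP$ be $Q$-invariant, and suppose that every prime in $\PP'\setminus\PP$ is $(Q,\PP)$-removable. Then every $(Q,\PP')$-removable prime is $(Q,\PP)$-removable.
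\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $T',T''\subseteq T$ be non-empty and $Q$-invariant, and take $v\in U_Q(\PP;T',m')$ and $w\in U_Q(\PP;T'',m'')$ outside $E^Q$. After conjugating $w$ by an element of $F_Q$ we have $[v,w]\ne1$. By normality $[v,w]$ lies in both congruence subgroups, and it is outside $E^Q$ by Lemma~\ref{lem:comm}(2). Induction on the number of orbits in $T$ now gives the case $m=1$. The general case follows in the same way from \eqref{eq:levels}.

(2): Apply (1) with $T=Q'\pi$, and note that $E^{Q'}\subseteq E^Q$.

(3): Let $v\in U_Q(\PP';Q\pi,1)\setminus E^Q$. Let $T$ be the union of the $Q$-orbits of the poles of $v$ outside $\PP$. We may assume that $T$ is non-empty. Choose $m>2\|v\|_T$. By (1) and Lemma~\ref{lem:generic}, there is $w\in U_Q(\PP;T,m)$ with $[v,w]\ne1$. This commutator lies in $U_Q(\PP\cup T;Q\pi,1)$ by normality. By Lemma~\ref{lem:comm}, it has no poles in $T$ and is not in $E^Q$.
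\end{proof}

Our supply of removable primes comes from the identity \eqref{eq:key} below.

\begin{lemma}\label{lem:basic}
Let $b\in G$, and let $Q\le H$ be generated by the image of $b$. Suppose that $d\in\tL$ commutes with $b^2$ but not with $b$, and put $y:=d\cdot bdb^{-1}$. Let $\PP$ be a $Q$-invariant set of primes containing the prime factors of
\begin{equation}\label{eq:cost}
1-b^{6n},\qquad 1-(by)^{2n},\qquad 1-(by^{-1})^{2n}.
\end{equation}
Then every prime $\pi\notin\PP$ that divides $d-1$ is $(Q,\PP)$-removable.
\end{lemma}

\begin{proof}
Put $d':=bdb^{-1}$ and $x:=d(d')^{-1}\ne1$. Conjugation by $b$ interchanges $d$ and $d'$, so it fixes $y$ and inverts $x$. The elements \eqref{eq:cost} therefore lie in $B^Q$. They are non-zero because $\tG$ is torsion-free and $b\notin\tL$. Put $\beta:=b+b^{-1}$ and $Y:=y+y^{-1}$, so that $\beta x=x^{-1}\beta$ and $\beta Y=Y\beta$. Define
\[
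v:=\beta+Yx,\qquad w:=\beta+x^2 .
\]
Then
\begin{align*}
v(\beta-Yx^{-1})&=\beta^2-Y^2=b^{-2}\big(1-(by)^2\big)\big(1-(by^{-1})^2\big),\\
w(\beta-x^{-2})&=\beta^2-1=b^{-2}(1+b^2+b^4).
\end{align*}
In $k\tG_Q$, both right-hand sides divide the product of the elements \eqref{eq:cost}. Hence $v,w\in U_Q(\PP)$. Next,
\[
vw=\beta^2+(Yx+x^{-2})\beta+Yx^3,\qquad wv=\beta^2+(Yx^{-1}+x^2)\beta+Yx^3 .
\]
Since $Y-x-x^{-1}=(d-d^{-1})(d'-(d')^{-1})$, it follows that
\begin{equation}\label{eq:key}
vw-wv=(d-d^{-1})\big(d'-(d')^{-1}\big)(x-x^{-1})\beta .
\end{equation}
The right-hand side is non-zero. The product of its first two factors is $Q$-invariant and divisible by $\pi$. So $1\ne[v,w]\in U_Q(\PP;Q\pi,1)$, and Lemma~\ref{lem:comm}(2) applies.
\end{proof}

\subsection{Congruence subgroups with a fixed set of poles}

Lemma~\ref{lem:basic} trades a prime for primes whose $\Xi$-direction is fixed by $b$. We now repeat this along the series $(H_i)$ until, by \eqref{eq:fixed}, no $\Xi$-direction is left.

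\begin{proposition}\label{pro:descent}
There is a finite $H$-invariant set $\PP_1$ of primes, each dividing $x-1$ for some $x\in\Lambda\setminus\{1\}$, with the following properties: $F_H\subseteq U_H(\PP_1)$, and for every $\xi\in\Xi\setminus\{1\}$, every prime factor of $\xi-1$ is $(H,\PP_1)$-removable.
\end{proposition}

\begin{proof}
For a subgroup $L\le\tL$ and a subset $S\subseteq\Lambda$, let $\PP(L,S)$ be the set of primes that divide $d-1$ for some $d\ne1$ in $S\cup(L\cap\Xi S)$. Call $S$ \emph{admissible} if it is finite and $H$-invariant, contains $1$, and every pole of every element of every $F_Q$ lies in $\PP(\{1\},S)$. Admissible sets exist, because $1-g$ divides $1-g^n$, and $g^n\in\Lambda$ for $g\in G$.

For $Q$-invariant subgroups $L'\le L\le\tL$, write $L\to_QL'$ if the following holds:
\begin{quote}
for every admissible $S$ there is an admissible $S'\supseteq S$ such that every prime in $\PP(L,S)\setminus\PP(L',S')$ is $(Q,\PP(L',S'))$-removable.
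\end{quote}
This relation has four properties.

(a) \emph{If $L\to_QL'$ and $L'\le L''\le L$ with $L''$ $Q$-invariant, then $L\to_QL''$.} This is immediate.

(b) \emph{If $L\to_QL'$, and $L$ and $L'$ are invariant under $Q'\ge Q$, then $L\to_{Q'}L'$.} This follows from Lemma~\ref{lem:rules}(2), since $\PP(L,S)$ and $\PP(L',S')$ are $Q'$-invariant.

(c) \emph{If $L\to_QL'$ and $L'\to_QL''$, then $L\to_QL''$.} Given $S$, obtain $S'$ from the first relation, and then obtain $S''$ by applying the second to $S'$. Put $\PP:=\PP(L'',S'')$ and $\PP':=\PP\cup\PP(L',S')$. The primes in $\PP'\setminus\PP$ are $(Q,\PP)$-removable, and those in $\PP(L,S)\setminus\PP'$ are $(Q,\PP')$-removable. Now apply Lemma~\ref{lem:rules}(3).

(d) \emph{Let $b\in G$ have image generating $Q$. If $L$ is $Q$-invariant, contains $b^n$ and is centralised by $b^2$, then $L\to_QL^b$.} Given $S$, choose an admissible $S'\supseteq S$ that contains $b^{6n}$ and the elements $b^{2n}(s\cdot bsb^{-1})^{\pm2n}$ for $s\in S$. A prime in $\PP(L,S)\setminus\PP(L^b,S')$ divides $d-1$ for some $d\in L\cap\Xi S$ that does not commute with $b$. With $y=d\cdot bdb^{-1}$, the elements $b^{6n}$ and $(by^{\pm1})^{2n}$ lie in $L^b\cap\Xi S'$. So Lemma~\ref{lem:basic} applies.

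Put $M_i:=\Xi^{H_i}\times\Lambda$, which is $H$-invariant. Fix $i\ge1$. Choose $b\in G$ with image in $H_i\setminus H_{i-1}$, and let $Q$ be generated by this image. Let $L_j$ be the centraliser of $b^{2^j}$ in $M_{i-1}$. Each $L_j$ is $Q$-invariant and contains the powers of $b^n$, and $L_\ell=M_{i-1}$. Applying (d) to $b^{2^j}$ and $L_{j+1}$, and then (b), gives $L_{j+1}\to_QL_j$. Hence $M_{i-1}\to_QL_0$ by (c). Since $L_0\le M_i$, properties (a) and (b) give $M_{i-1}\to_HM_i$.

We have $M_0=\tL$, and $M_\ell=\Lambda$ by \eqref{eq:fixed}. So $\tL\to_H\Lambda$ by (c). Apply this to any admissible $S$, and take $\PP_1:=\PP(\Lambda,S')$. This set is finite. For $\xi\in\Xi\setminus\{1\}$, the prime factors of $\xi-1$ lie in $\PP(\tL,S)$ and not in $\PP_1$.
\end{proof}

We next move the poles to a convenient place. Let $\Omega:=G_{H_1}\setminus\Lambda$. This is a coset of $\Lambda$ that is closed under conjugation in $G$. For $g\in\Omega$, the element $g^2$ lies in $\Lambda$ and is central in $D_{H_1}$. Call a prime \emph{good} if it divides $g^{2l}-1$ for some $g\in\Omega$ and $l\ge1$. The set of good primes is $H$-invariant, and it contains all poles of elements of $\Sigma_{H_1}$.

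\begin{proposition}\label{pro:first}
There is a finite non-empty $H$-invariant set $\PP$ of good primes with $F_{H_1}\subseteq U_{H_1}(\PP)$ and with the following property. If $T$ is a finite non-empty $H$-invariant set of prime factors of elements $\xi-1$ with $\xi\in\Xi\setminus\{1\}$, then $U_H(\PP;T,m)\ne\{1\}$ for every $m\ge1$.
\end{proposition}

\begin{proof}
Fix $b\in\Omega$. For each $\pi\in\PP_1$ choose $d\in\Lambda\setminus\{1\}$ with $\pi\mid d-1$. If $d$ does not commute with $b$, consider the elements \eqref{eq:cost}. If it does, consider $1-b^2$ and $1-(db)^2$. In both cases their prime factors are good. Let $\PP$ be a finite $H$-invariant set of good primes that contains all these factors and all poles of elements of $F_{H_1}$.

Every $\pi\in\PP_1\setminus\PP$ is $(H_1,\PP)$-removable. In the first case this is Lemma~\ref{lem:basic}. In the second it is witnessed by
\[
(1-db)(1-b)^{-1}=1+(1-d)\,b(1-b)^{-1}\notin E .
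\]

Now let $T$ and $m$ be given. Proposition~\ref{pro:descent} and Lemma~\ref{lem:rules}(1) give $v\in U_H(\PP_1;T,m)\setminus E^H$. Put $T':=\PP_1\setminus\PP$. If $T'$ is empty we are done. Otherwise choose $m'$ with $m'>2\|\gamma v\gamma^{-1}\|_{T'}$ for all $\gamma\in F_H$. By Lemma~\ref{lem:rules}(1) there is $w\in U_{H_1}(\PP;T',m')$ outside $E^{H_1}$, and hence outside $E^H$. Choose $\gamma\in F_H$ with $[\gamma v\gamma^{-1},w]\ne1$. This commutator lies in $U_H(\PP_1\cup\PP;T,m)$ by normality, and it has no poles in $T'$ by Lemma~\ref{lem:comm}(1).
\end{proof}

\subsection{Deep congruences with bounded poles}

Commutators deepen congruences, but they raise the orders of poles at least as fast. The following lemma lets us deepen a congruence while the orders of the poles stay bounded. The pattern of signs in its proof is Prouhet's.

\begin{lemma}\label{lem:poly}
Let $l,m\ge1$. There are monic polynomials $P_0,P_1\in k[t]$ and an odd integer $N\geq1$, non-zero in $k$, such that
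\begin{enumerate}
\item $P_0P_1$ divides $t^N-1$ and has no root in common with $t^{2l}-1$;
\item $(t^{2l}-1)^m$ divides $P_0-P_1$;
\item $P_0/P_1\notin K(t^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an odd prime $q$ that does not divide $l$ and is non-zero in $k$, and put $f:=1+t+\dots+t^{q-1}$. Let $J$ be a positive multiple of $2lq\cdot(2^m)!$, and also of $p$ if $k=\F_p$. The integers $n_j:=1+jJ$, for $0\le j<2^m$, are pairwise coprime. Put $N:=q\prod_jn_j$.

Since $n_j\equiv1$ modulo $q$, we can define $f_j:=f(t^{n_j})/f(t)\in k[t]$. The polynomial $f(t^{n_j})$ divides the separable polynomial $t^{qn_j}-1$, and its roots have order divisible by $q$. A common root of $f_i$ and $f_j$ with $i\ne j$ would have order $q$, so it would be a double root of $f(t^{n_j})$. Hence $\prod_jf_j$ is separable. Let $P_0$ and $P_1$ be the products of the $f_j$ over those $j$ whose binary digit sum is even and odd, respectively. Then (1) holds.

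For $I\subseteq\{1,\dots,m\}$, write $s_I:=\prod_{i\in I}s_i$ in $k[t,s_1,\dots,s_m]$. The polynomial
\[
\prod_{|I|\text{ even}}f(ts_I)-\prod_{|I|\text{ odd}}f(ts_I)
\]
vanishes when any one $s_i$ is set equal to $1$, so it is divisible by $\prod_i(s_i-1)$. Substituting $s_i=t^{2^{i-1}J}$ shows that $(t^{2l}-1)^m$ divides $f^{2^{m-1}}(P_0-P_1)$. As $f$ has no root in common with $t^{2l}-1$, this gives (2).

Finally, $P_0/P_1$ has a pole, and its poles are simple and are $N$th roots of unity with $N$ odd. The poles of an element of $K(t^2)$ are multiple in characteristic two, and are permuted by $\omega\mapsto-\omega$ otherwise. This proves (3).
\end{proof}

\begin{proposition}\label{pro:second}
Let $\PP$ be as in Proposition~\ref{pro:first}. There are a finite set $X\subseteq\Lambda\setminus\{1\}$ and an integer $C\ge0$ with the following property. For every $m\ge1$ there are $N\ge1$ and $W\in(D_{H_1}\cap D^\circ)\setminus E^{H_1}$ such that
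\begin{enumerate}
\item $\nu_\PP(W-1)\ge m$;
\item $\nu_\pi(W^{\pm1})\ge-C$ for every prime $\pi$;
\item every pole of $W$ divides $x^N-1$ for some $x\in X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $g_1,\dots,g_a\in\Omega$ and $l\ge1$ such that each prime in $\PP$ divides some $g_i^{2l}-1$. Let $T_i$ be the set of prime factors of $g_i^{2l}-1$, which is $H_1$-invariant. Put $X:=\{g_1^2,\dots,g_a^2\}$. Given $m'\ge1$, apply Lemma~\ref{lem:poly} to $l$ and $m'$, and put
\[
w_i:=P_0(g_i)P_1(g_i)^{-1}.
\]
We have $w_i\notin E$ by Lemma~\ref{lem:poly}(3), since $K(g_i)=K(g_i^2)\oplus K(g_i^2)g_i$.

Write $P_1(t)P_1(-t)=P(t^2)$. Then $P(t)$ and $t^l-1$ are coprime in $K[t]$, so no prime in $T_i$ divides $P(g_i^2)$. Since $P_1(g_i)^{-1}=P_1(-g_i)P(g_i^2)^{-1}$, Lemma~\ref{lem:poly}(2) gives $\nu_{T_i}(w_i-1)\ge m'$.

By Lemma~\ref{lem:poly}(1), $(g_i^{2N}-1)w_i^{\pm1}\in kG$. Write $g_i^2$ as the $j$th power of a basis element of $\Lambda$, with $j\ge1$. As $N$ is non-zero in $k$, every prime factor of $g_i^{2N}-1$ has multiplicity at most $j$. So there is an integer $C_1$, independent of $m'$, that bounds $\|\gamma\|_T$ and $\|\gamma w_i\gamma^{-1}\|_T$ for all $i$, all $\gamma\in F_{H_1}$ and all $H_1$-orbits $T$ of primes. Put $C:=4^aC_1$, and take $m':=m+2aC$.

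We now define $W_1,\dots,W_a\in D_{H_1}\setminus E^{H_1}$ such that
\[
\|W_i\|_T\le4^iC_1\ \text{ for every $H_1$-orbit $T$},\qquad \nu_{T_j}(W_i-1)\ge m'-2iC\ \text{ for } j\le i .
\]
Start with $W_1:=w_1$. Given $W_i$, use Lemma~\ref{lem:generic} to choose $\gamma\in F_{H_1}$ such that
\[
W_{i+1}:=[W_i,\gamma w_{i+1}\gamma^{-1}]\ne1 .
\]
The first estimate follows from subadditivity of $\|\cdot\|_T$. The second follows from Lemma~\ref{lem:comm}(1), applied with $v=W_i$ when $j\le i$, and with $v=\gamma w_{i+1}\gamma^{-1}$ when $j=i+1$; here we use that $\nu_{T_{i+1}}(\gamma w_{i+1}\gamma^{-1}-1)\ge m'-2C$. Finally, $W_{i+1}\notin E^{H_1}$ by Lemma~\ref{lem:comm}(2).

The element $W:=W_a$ satisfies (1) and (2). Each of its poles lies in $\PP$ or divides some $g_i^{2N}-1$. By (1) it has no poles in $\PP$, so (3) holds.
\end{proof}

\subsection{A non-trivial unit}\label{ss:unit}

\begin{proposition}\label{pro:unit}
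The ring $kG$ has a non-trivial unit.
\end{proposition}

\begin{proof}
Take $\PP$, $X$ and $C$ from Propositions~\ref{pro:first} and~\ref{pro:second}. Enlarge $X$ so that it is $H$-invariant and contains two linearly independent elements $x_1$ and $x_2$. Put
\[
\Theta:=\prod_{x\in X}(\hat x-1)\in B^H .
\]
Applying Proposition~\ref{pro:first} to the set of prime factors of $\Theta$, with $m$ large, gives $V\in U_H(\PP)\setminus\{1\}$ such that
\begin{equation}\label{eq:V}
V^{\pm1}\in1+\Theta^{2C+1}\delta^{-1}\,k\tG ,
\end{equation}
where $\delta\in(k\Lambda)^H$ is non-zero and has all its prime factors in $\PP$.

We claim that $V\notin E$. Let $E^\circ$ be the field of fractions of $k\Lambda$. If $V\in E$, then $V$ is a unit of the Laurent polynomial ring $E^\circ\Xi$, so $V=\varphi\xi$ with $\varphi\in E^\circ$ and $\xi\in\Xi$. But a non-zero element $\varphi\xi-1$ of this ring cannot be divisible by both $\hat x_1-1$ and $\hat x_2-1$. This proves the claim.

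Choose $m>2\nu_\pi(\delta)+2\|\gamma\|_\PP$ for all $\pi\in\PP$ and $\gamma\in F_{H_1}$, and take the corresponding $W$ and $N$ from Proposition~\ref{pro:second}. By Lemma~\ref{lem:generic}, some conjugate $W':=\gamma W\gamma^{-1}$ with $\gamma\in F_{H_1}$ satisfies $[V,W']\ne1$. Since $\gamma$ has poles only in $\PP$, the element $W'\in D^\circ$ still satisfies (2) and (3) of Proposition~\ref{pro:second}. Moreover,
\begin{equation}\label{eq:W}
\nu_\pi(W'-1)>2\nu_\pi(\delta)\qquad\text{for }\pi\in\PP .
\end{equation}

For $M\ge1$, the formula $\sigma_M(\hat xg)=x^Mg$ defines a homomorphism $\tG\to G$. Let $A$ be the subring of $D$ generated by $k\tG$ and the inverses of the non-zero elements of $(k\Lambda)^H$. Then $\sigma_M$ extends to a ring homomorphism $A\to D^\circ$ that is the identity on $D^\circ$. On any finite subset of $\tG$, the map $\sigma_M$ is injective for all large $M$. So each non-zero element of $A$ has non-zero image for all large $M$. As $V^{\pm1},(W')^{\pm1}\in A$, we can choose a multiple $M$ of $N$ such that, with $v:=\sigma_M(V)$,
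\[
u:=[v,W']=\sigma_M([V,W'])\ne1 .
\]
Put $\Theta_M:=\prod_{x\in X}(x^M-1)$. By \eqref{eq:V}, we have $v^{\pm1}\in1+\Theta_M^{2C+1}\delta^{-1}kG$. Let $T$ be an $H$-orbit of primes. There are three cases.
\begin{itemize}
\item If $T\subseteq\PP$, then $\|v\|_T\le\nu_T(\delta)$. So $\nu_T(u^{\pm1}-1)\ge1$ by \eqref{eq:W} and Lemma~\ref{lem:comm}(1).
\item If $T$ is disjoint from $\PP$ and its members divide $\Theta_M$, then $\nu_T(v-1)\ge2C+1$ and $\|W'\|_T\le C$. Again $\nu_T(u^{\pm1}-1)\ge1$.
\item Otherwise neither $v$ nor $W'$ has a pole in $T$, so $u$ has none.
\end{itemize}
Thus $u\in D^\circ$ has no poles, and it is a unit of $kG$. We have also shown that $\nu_\pi(u-1)\ge1$ for every prime factor $\pi$ of $\Theta_M$.

Suppose that $u=\kappa g$ with $\kappa\in k^\times$ and $g\in G$. Then $g\in\Lambda$, since otherwise the coefficient of $t_1$ in $u-1$ would be $-1$. So $\kappa g-1$ is a non-zero Laurent polynomial in a single basis element of $\Lambda$. It cannot have a prime factor in common with both $x_1-1$ and $x_2-1$. Hence $u$ is non-trivial.
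\end{proof}

\begin{lemma}\label{lem:free}
Let $u$ be a non-trivial unit of $kG$. Then $uxu^{-1}$ is a non-trivial unit for some $x\in\Lambda$, and $\langle\Lambda,u\rangle$ contains a free group of rank two.
\end{lemma}

\begin{proof}
Write $u=\sum_hu_ht_h$. Suppose that $u\Lambda_0u^{-1}\subseteq E$ for some finite-index subgroup $\Lambda_0\le\Lambda$. Comparing coefficients in $ux=(uxu^{-1})u$ shows that $t_hxt_h^{-1}=uxu^{-1}$ whenever $x\in\Lambda_0$ and $u_h\ne0$. As $H$ acts faithfully, only one $u_h$ is non-zero. It is then a unit of $k\Lambda$, which makes $u$ trivial. So there is no such $\Lambda_0$.

If every $uxu^{-1}$ were trivial, we could take $\Lambda_0=\{x^n:x\in\Lambda\}$. This proves the first assertion.

The group $\langle\Lambda,u\rangle$ is finitely generated and acts faithfully on the $E^H$-space $D$. If it contains no free group of rank two, then it has a triangularisable normal subgroup $\Sigma$ of finite index. Commutators in $\Sigma$ are unipotent, so they equal $1$ because $D$ is a division ring. Put $\Lambda_0:=\Lambda\cap\Sigma$. Then $u\Lambda_0u^{-1}$ centralises $\Lambda_0$, and so it lies in $E$. This is a contradiction.
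\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(1)\implies(2)$ is Higman's theorem.

$(2)\implies(3)$: The group $R^\times\times G$ has an abelian normal subgroup with locally finite quotient, so it contains no free group of rank two.

$(3)\implies(1)$: If $G$ is not locally indicable, then it has a non-trivial finitely generated subgroup $G_0\in\V$ with finite abelianisation. Let $k$ be the prime subring of $R$. By Proposition~\ref{pro:unit} and Lemma~\ref{lem:free}, the unit group of $kG_0\subseteq RG$ contains a free group of rank two.
\end{proof}

\begin{remark}\label{rmk:odd}
We do not know whether Theorem~\ref{thm:main} holds for all torsion-free virtually abelian groups. The identity \eqref{eq:key} requires $b$ to act on $d$ with order two, and we have no substitute for it when the order is odd. The theorem does show that the unit conjecture fails, over every commutative integral domain, for any torsion-free group with a subgroup in $\V$ that is not locally indicable.
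\end{remark}

\subsection{Counterexamples without small counterexample subgroups}

\begin{corollary}\label{cor:rank}
For every $r\ge2$ there is a finitely generated torsion-free virtually abelian group $G_r$ such that, for every commutative integral domain $R$ with identity,
\begin{enumerate}
\item $RG_r$ has non-trivial units;
\item $RL$ has only trivial units for every subgroup $L\le G_r$ generated by fewer than $r$ elements.
\end{enumerate}
In particular, $G_r$ does not contain $P$ if $r\ge3$.
\end{corollary}

\begin{proof}
Let $D_\infty=\langle t,s\mid s^2=1,\ sts=t^{-1}\rangle$. Define a homomorphism $\rho:D_\infty\to\F_2^2$ by $\rho(t^is^j)=(i,j)$; its kernel is $\langle t^2\rangle$. Let $I$ be the set of linearly independent pairs $(\eta,\chi)$ of linear forms on $H:=\F_2^r$, and put
\[
G_r:=\big\{(h,(g_{\eta,\chi}))\in H\times D_\infty^I:\rho(g_{\eta,\chi})=(\eta(h),\chi(h))\text{ for all }(\eta,\chi)\in I\big\}.
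\]
This is an extension of $\langle t^2\rangle^I\cong\Z^I$ by $H$. Every coordinate of $\Z^I$ is inverted by some element of $H$, so $G_r$ has finite abelianisation.

Let $L'$ be a non-trivial subgroup of $G_r$ whose image $Q$ in $H$ is proper. If $Q=0$, then $L'$ is free abelian. Otherwise choose $\chi\ne0$ vanishing on $Q$, and $\eta$ not vanishing on $Q$. The $(\eta,\chi)$-coordinate is then a non-trivial homomorphism $L'\to\langle t\rangle$. In both cases $L'$ maps onto $\Z$.

It follows that every subgroup generated by fewer than $r$ elements is locally indicable. In particular $G_r$ is torsion-free, so $G_r\in\V$. Both assertions now follow from Theorem~\ref{thm:main}. The last statement holds because $P$ has two generators and finite abelianisation.
\end{proof}

\section{Normalisers and diagonal-preserving automorphisms}\label{sec:groupoids}

We now use Theorem~\ref{thm:main} to find the exact scope of the reconstruction method of \cite{CR} and \cite{St} for isotropy in $\V$. Let $\G$ be an ample Hausdorff groupoid and $c:\G\to\Gamma$ a continuous cocycle into a discrete group with identity $e$. Let $\I$ be the interior of $\{\eta\in c^{-1}(e):r(\eta)=s(\eta)\}$, and let $\I_x$ be its fibre over $x\in\G^0$. The implication $(1)\implies(3)$ below is a special case of a result of Steinberg \cite{St}; we include its short proof.

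\begin{theorem}\label{thm:groupoid}
Let $R$ be a commutative integral domain with identity, and suppose that $\I_x\in\V$ for all $x\in\G^0$. The following are equivalent.
\begin{enumerate}
\item $\I_x$ is locally indicable for all $x\in\G^0$.
\item $R\I_x$ has only trivial units for all $x$ in a dense subset of $\G^0$.
\item $\supp(m)$ is a bisection for every homogeneous normaliser $(m,n)$.
\item For every diagonal-preserving graded ring-automorphism $\phi$ of $A_R(\G)$ and every compact open bisection $A$ on which $c$ is constant, $\supp(\phi(1_A))$ is a bisection.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\implies(2)$ is Higman's theorem.

$(1)\implies(3)$: The elements $mn$ and $nm$ lie in $D_R(\G)$. So for $f\in D_R(\G)$ we have $mf=(mfn)m$, $fm=m(nfm)$ and $fn=n(mfn)$. Evaluating at $\eta\in\supp(m)$ and $\zeta\in\supp(n)$ gives
\[
f(s(\eta))=(mfn)(r(\eta)),\quad f(r(\eta))=(nfm)(s(\eta)),\quad f(r(\zeta))=(mfn)(s(\zeta)).
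\]
The diagonal separates the points of $\G^0$. Hence two elements of $\supp(m)$ have the same source if and only if they have the same range, and $s(\zeta)=r(\eta)$ implies $r(\zeta)=s(\eta)$. The open sets $\supp(m)^{-1}\supp(m)$ and $\supp(n)\supp(m)$ are therefore contained in $\I$.

Fix $\eta\in\supp(m)$ and put $x:=s(\eta)$. Since $m=m(nm)$, we have $(nm)(x)=1$. So in $R\I_x$,
\[
\Big(\sum_{\gamma\in\I_x}n(\gamma\eta^{-1})\gamma\Big)\Big(\sum_{\gamma\in\I_x}m(\eta\gamma)\gamma\Big)=1 .
\]
By Higman's theorem $R\I_x$ is a domain with only trivial units, so the second factor has a single term. Thus $\eta$ is the only element of $\supp(m)$ with source $x$, and hence the only one with range $r(\eta)$.

$(3)\implies(4)$: The pair $(\phi(1_A),\phi(1_{A^{-1}}))$ is a homogeneous normaliser.

It remains to show that (2) and (4) both fail if (1) fails. Suppose that $\I_x$ contains a non-trivial finitely generated subgroup $G$ with finite abelianisation. Being virtually abelian, $G$ is finitely presented. Choose compact open bisections in $\I$ through its generators. As $\G^0$ is open in $\G$, the finitely many relations hold over some compact open neighbourhood $U$ of $x$. We obtain a homomorphism $g\mapsto A_g$ from $G$ to the group of compact open bisections in $\I$ with source $U$, such that $g\in A_g$.

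Fix a non-identity element $g\in G$. As $\G^0$ is closed in $\G$, the element of $A_g$ over $y$ is not a unit for any $y$ in some neighbourhood of $x$. For such $y$, the group $\I_y$ contains a non-trivial quotient of $G$, so it is not locally indicable. By Theorem~\ref{thm:main}, $R\I_y$ has non-trivial units. So (2) fails.

Next let $k$ be the prime subring of $R$. By Proposition~\ref{pro:unit} and Lemma~\ref{lem:free}, there are a unit $u=\sum_gu_gg$ of $kG$ and an element $g_0\in G$ such that $ug_0u^{-1}$ is a non-trivial unit. The element
\[
1-1_U+\sum_gu_g1_{A_g}
\]
is invertible in the unitisation of $A_R(\G)$. It has degree $e$ and commutes with $D_R(\G)$. Conjugation by it is therefore a graded automorphism $\phi$ of $A_R(\G)$ that fixes the diagonal pointwise. The restriction of $\phi(1_{A_{g_0}})$ to $\I_x$ is $ug_0u^{-1}$, whose support has more than one element. So (4) fails.
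\end{proof}

\begin{remark}
Conditions (1)--(4) are thus independent of $R$. Theorem~\ref{thm:groupoid} is a statement about individual normalisers and automorphisms. It does not assert that a groupoid failing these conditions shares its Steinberg algebra and diagonal with a non-isomorphic groupoid.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABHS} P. Ara, J. Bosa, R. Hazrat and A. Sims, \emph{Reconstruction of graded groupoids from graded Steinberg algebras}, Forum Math. \textbf{29} (2017), 1023--1037.

\bibitem{BM} L. Bartholdi and R. Mikhailov, \emph{Twisted-unitary units in the integral group ring of the Promislow group}, \texttt{arXiv:2612.05945}.

\bibitem{Bo} B.H. Bowditch, \emph{A variation on the unique product property}, J. London Math. Soc. \textbf{62} (2000), 813--826.

\bibitem{Br} R. Brauer, \emph{On a theorem of H. Cartan}, Bull. Amer. Math. Soc. \textbf{55} (1949), 619--620.

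\bibitem{BH} R.G. Burns and V.W.D. Hale, \emph{A note on group rings of certain torsion-free groups}, Canad. Math. Bull. \textbf{15} (1972), 441--445.

\bibitem{CR} T.M. Carlsen and J. Rout, \emph{Diagonal-preserving graded isomorphisms of Steinberg algebras}, Commun. Contemp. Math. \textbf{20} (2018), 1750064.

\bibitem{G1} G. Gardam, \emph{A counterexample to the unit conjecture for group rings}, Ann. of Math. (2) \textbf{194} (2021), 967--979.

\bibitem{G2} G. Gardam, \emph{Non-trivial units of complex group rings}, \texttt{arXiv:2312.05240}.

\bibitem{GLS} A. G\k{a}sior, R. Lutowski and A. Szczepa\'nski, \emph{A short note about diffuse Bieberbach groups}, J. Algebra \textbf{494} (2018), 237--245.

\bibitem{Higman} G. Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2) \textbf{46} (1940), 231--248.

\bibitem{Iv} S.V. Ivanov, \emph{Zero divisors in group algebras of torsion-free groups in odd characteristic}, \texttt{arXiv:2610.17662}.

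\bibitem{KR} S. Kionke and J. Raimbault, \emph{On geometric aspects of diffuse groups}, with an appendix by N. Dunfield, Doc. Math. \textbf{21} (2016), 873--915.

\bibitem{KLM} P.H. Kropholler, P.A. Linnell and J.A. Moody, \emph{Applications of a new $K$-theoretic theorem to soluble group rings}, Proc. Amer. Math. Soc. \textbf{104} (1988), 675--684.

\bibitem{Mu} A.G. Murray, \emph{More counterexamples to the unit conjecture for group rings}, \texttt{arXiv:2106.02147}.

\bibitem{OA} C. O'Neill and Astra, \emph{The unit conjecture fails for integral group rings}, 27 November 2026, \texttt{charlesponeill.com/maths-releases/promislow-units}.

\bibitem{OAI} OpenAI, \emph{A torsion-free group algebra with zero divisors}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Pr} S.D. Promislow, \emph{A simple example of a torsion-free, non unique product group}, Bull. London Math. Soc. \textbf{20} (1988), 302--304.

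\bibitem{St} B. Steinberg, \emph{Diagonal-preserving isomorphisms of \'etale groupoid algebras}, J. Algebra \textbf{518} (2019), 412--439.

\bibitem{Str} A. Strojnowski, \emph{A note on u.p. groups}, Comm. Algebra \textbf{8} (1980), 231--234.

\bibitem{Ti} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\end{thebibliography}
\end{document}
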